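\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pf}{\noindent{\bf Proof\,:} }
\newcommand{\epf}{{\hfill$\Box$}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Chaotic pulsations in galactic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that the gravitational Vlasov-Poisson system on $\R^3\times\R^3$ has chaotic
dynamics: for every mass and every negative energy there is a compact invariant subset
of $L^1$ on which the flow has positive topological entropy. The solutions are weak
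solutions of compact support and bounded spatial density, so they are determined by their data.
They describe homogeneous spheroids that pulsate forever, and their shapes at successive
contractions can be prescribed by an arbitrary sequence of two symbols.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and main results}

The gravitational Vlasov-Poisson system governs a large collection of stars that
interact only through their common field \cite{BT}. Its Cauchy problem is well understood.
Smooth data of compact support lead to global solutions \cite{Pf,LP}, and weak solutions
are unique as long as their spatial density is bounded \cite{Lo}. Much less is known about
what a solution can do for large times if it does not disperse. The standard examples are
very regular in time: steady states, many of which are stable \cite{LMR,Re}, rigidly rotating
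configurations \cite{CPD}, and periodic pulsations \cite{Ku,KO}. In astrophysics one usually
expects relaxation towards a steady state \cite{LB,Ka}.
\smallskip

\noindent
The problem that we address is whether the system can be chaotic. The question concerns the
evolution of the galaxy as a whole, rather than the motion of a single star in a given field.
Is there a compact invariant set of distribution functions on which the flow has positive
topological entropy? For the incompressible Euler equation, which has a similar structure,
chaotic invariant sets have been constructed on suitable manifolds of high dimension \cite{TL}.
For the Vlasov-Poisson system the closest work is due to Sridhar and Nityananda \cite{SN}.
They reduced the oscillations of homogeneous spheroids to a Hamiltonian system with two degrees
of freedom, essentially (\ref{ode}) below, and they observed chaotic motion in numerically
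computed sections. We are not aware of a proof. There is also a difficulty at the level of the
kinetic equation: in the classical homogeneous spheroids, cf.~\cite{Fr}, the horizontal motion is
circular, so the distribution in phase space is a singular measure.
\medskip

We will answer the question affirmatively, using the main idea of Kunze and Ortega \cite{KO}.
They prescribe the spatial density to be that of the Kurth solution, a homogeneous ball.
The force is then linear, and self-consistency becomes a linear equation of Abel type
that has many solutions. Each of them can be set in motion by a time-dependent linear
change of variables. In \cite{KO} this freedom serves to cut off the angular momentum,
and the resulting motions have one degree of freedom. We use it to obtain an integrable steady
state with a larger group of phase shifts as symmetries, and this releases a second degree
of freedom. The remaining, and larger, part of the work is to prove that the motion is chaotic.
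Here we borrow McGehee's variables \cite{Mc} and the use of heteroclinic cycles of homothetic
orbits \cite{De,Mo} from celestial mechanics. No computer assistance is needed.
\medskip

The system under consideration is
\begin{equation}\label{vp}
   \partial_t f+v\cdot\nabla_x f-\nabla_x U_f\cdot\nabla_v f=0,\quad
   U_f(t,x)=-\int_{\R^3}\frac{\rho_f(t,y)}{|x-y|}\,dy,\quad
   \rho_f=\int_{\R^3}f\,dv,
\end{equation}
for $f=f(t,x,v)\ge 0$. The mass of $f$ is $\int\rho_f\,dx$, and its energy is
$\frac12\iint|v|^2f\,dx\,dv+\frac12\int U_f\rho_f\,dx$.

For $x\in\R^3$ write $\bar x=(x_1,x_2)$. The homogeneous spheroid of mass one with
semi-axes $a,a,c$ has the density
\[ \rho_{a,c}=\frac{3}{4\pi a^2c}\,{\bf 1}_{\{|\bar x|^2/a^2+x_3^2/c^2\le 1\}}. \]
Let
\begin{equation}\label{Omega}
   \Omega(a,c)=\frac12\int_0^\infty\frac{d\sigma}{(a^2+\sigma)\sqrt{c^2+\sigma}},
   \qquad A=-\frac{3}{2a}\,\partial_a\Omega,\qquad C=-\frac3c\,\partial_c\Omega.
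\end{equation}
By classical formulas \cite[Ch.~3]{Ch}, the potential of $\rho_{a,c}$ satisfies
$\nabla U=(A\bar x,Cx_3)$ inside the spheroid, and the potential energy is $-\frac35\Omega$.
We consider the equations
\begin{equation}\label{ode}
   \ddot a=-Aa+\frac{1}{a^3},\qquad \ddot c=-Cc+\frac{1}{c^3}
\end{equation}
for $z=(a,c,\dot a,\dot c)\in\,]0,\infty[^2\times\R^2$. They conserve
\begin{equation}\label{ham}
   h(z)=\frac13\Big(\dot a^2+\frac1{a^2}\Big)+\frac16\Big(\dot c^2+\frac1{c^2}\Big)-\Omega(a,c),
\end{equation}
and for $a=c$ they reduce to Kurth's equation $\ddot a=-a^{-2}+a^{-3}$.
To each $z$ we attach the measure-preserving linear map
\[ {\cal T}_z(x,v)=\Big(\frac{\bar x}{a},\,\frac{x_3}{c},\,
   a\bar v-\dot a\bar x,\,cv_3-\dot cx_3\Big). \]

Our first result embeds (\ref{ode}) into (\ref{vp}). Weak solutions are understood
as in Definition \ref{weak} below.

\begin{theorem}\label{embed}
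There is an explicit function $f_\ast\ge0$ of compact support, which belongs to
$L^p(\R^3\times\R^3)$ for all $p\in[1,\frac65[$, such that $f_z=f_\ast\circ{\cal T}_z$
has the following properties.
\begin{itemize}
\item[(a)] The map $z\mapsto f_z$ is one-to-one, and it is continuous into $L^p$ for these $p$.
The density of $f_z$ is $\rho_{a,c}$, and its energy is $\frac35h(z)$.
\item[(b)] Every solution $z(t)$ of (\ref{ode}) is global, and $t\mapsto f_{z(t)}$ is a weak
solution of (\ref{vp}).
\end{itemize}
\end{theorem}

The proof is given in Sections \ref{steady_sect} and \ref{embed_sect}.
By Loeper's theorem \cite{Lo}, there is at most one weak solution with given data whose
density is bounded on bounded time intervals. Hence (\ref{vp}) defines a flow on each of the sets
\[ {\cal X}_\eps=\{f_z: h(z)=-\eps\}. \]
We measure the size of a spheroid by its mean radius $r=\sqrt{(2a^2+c^2)/3}$.
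The main result is the following.

\begin{theorem}\label{main}
There are $\eps_0,R,\kappa>0$ and disjoint compact intervals $J_0\ni1$ and $J_1\subset\,]0,1[$
such that the following holds for every $\eps\in\,]0,\eps_0[$.
\begin{itemize}
\item[(a)] Let $(\omega_n)\in\{0,1\}^{\Z}$. Then there is a weak solution in ${\cal X}_\eps$
whose mean radius decreases through the value $R$ exactly at a sequence of times
$\ldots<t_{-1}<t_0<t_1<\ldots$, with $t_n\to\pm\infty$ as $n\to\pm\infty$, and
\[ \frac{c(t_n)}{a(t_n)}\in J_{\omega_n},\quad n\in\Z. \]
\item[(b)] The set ${\cal X}_\eps$ is compact in $L^p$ for $p\in[1,\frac65[$, and the
Vlasov-Poisson flow on ${\cal X}_\eps$ has topological entropy at least $\kappa\,\eps^{3/2}$.
\end{itemize}
\end{theorem}

Thus one can decide independently for each contraction whether the galaxy is to be almost
spherical or oblate. The bound in (b) has the order of the inverse period of Kurth's pulsation
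with the same energy. Sections \ref{shape_sect}--\ref{symb_sect} contain the proof.
In Section \ref{cor_sect} we deduce the following consequences.

\begin{cor}\label{conseq}
For every $M>0$ and $E<0$ there is a compact invariant set in $L^1(\R^3\times\R^3)$,
filled by weak solutions of mass $M$ and energy $E$, such that:
\begin{itemize}
\item[(a)] the flow on this set has positive topological entropy;
\item[(b)] the number of its periodic orbits of period at most $T$ grows at least exponentially in $T$;
\item[(c)] it contains a solution $f$ for which there is no almost periodic function
$\tilde\rho:\R\to L^1(\R^3)$ with $\|\rho_f(t)-\tilde\rho(t)\|_{L^1}\to0$ as $t\to\infty$.
\end{itemize}
\end{cor}

\begin{remark}
{\rm Like the solutions in \cite{Ku,KO}, the function $f_\ast$ is unbounded.
We do not know whether there are chaotic invariant sets that consist of classical solutions.}
\end{remark}

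It remains to specify the solution concept, which is taken from \cite{KO}.

\begin{definition}[weak solution]\label{weak}
A weak solution is a continuous map $f:\R\to L^1(\R^3\times\R^3)$ with $f\ge0$ that satisfies
(\ref{vp}) in the sense of distributions, and for which, on every bounded time interval,
the supports of the $f(t)$ lie in a fixed compact set and $\rho_f$ is bounded.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A steady state with two independent phases}\label{steady_sect}

Inside the homogeneous unit ball the characteristic equations are $\dot y=w$, $\dot w=-y$.
Their flow rotates the three planes $(y_j,w_j)$ by a common angle. Let
$\Lambda_{\varphi,\psi}$ be the map that rotates the first two planes by $\varphi$ and
the third one by $\psi$. We look for a function of density $\rho_{1,1}$ that is invariant
under all $\Lambda_{\varphi,\psi}$.

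Denote by $\alpha\ge\beta\ge0$ the eigenvalues of
$\bar y\otimes\bar y+\bar w\otimes\bar w$, so that
\begin{equation}\label{albe}
   \alpha+\beta=|\bar y|^2+|\bar w|^2,\qquad \alpha\beta=(y_1w_2-y_2w_1)^2,
\end{equation}
and put $m=1-y_3^2-w_3^2$. These three quantities are invariant under
$\Lambda_{\varphi,\psi}$ and even in $w$.

\begin{lemma}\label{abel}
If $\sigma=|\bar y|^2>0$ and $F\ge0$ is measurable, then
\[ \int_{\R^2}F(\alpha,\beta)\,d\bar w
   =\int_\sigma^\infty\frac{d\alpha}{\sqrt{\alpha-\sigma}}
   \int_0^\sigma\frac{d\beta}{\sqrt{\sigma-\beta}}\;
   \frac{\alpha-\beta}{\sqrt{\alpha\beta}}\,F(\alpha,\beta). \]
\end{lemma}
\pf Let $w_r$ and $w_t$ be the components of $\bar w$ parallel and orthogonal to $\bar y$.
By (\ref{albe}),
\[ \sigma w_t^2=\alpha\beta,\qquad \sigma w_r^2=(\alpha-\sigma)(\sigma-\beta). \]
Hence each of the four open quadrants corresponds bijectively to $\{0<\beta<\sigma<\alpha\}$.
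Taking Jacobians in (\ref{albe}) gives
$(\alpha-\beta)\,d\alpha\,d\beta=4\sigma|w_rw_t|\,dw_r\,dw_t$, and the formula follows.
\epf

For a function of $(\alpha,\beta,m)$ the density is therefore obtained by three Abel integrations.
For the one in $w_3$ we use
\begin{equation}\label{vert}
   \int_{\{m>\sigma\}}\frac{dw_3}{\sqrt{m-\sigma}}=\pi\,{\bf 1}_{\{\sigma+y_3^2<1\}}.
\end{equation}
So it suffices to make the integral in Lemma \ref{abel} a multiple of $(m-\sigma)^{-1/2}$
for $\sigma<m$, and zero for $\sigma>m$. This can be achieved by separating $\alpha$ from $\beta$.
We define
\begin{equation}\label{fstar}
   f_\ast(y,w)=\frac{3}{4\pi^4}\,
   \frac{\sqrt{\alpha m}}{(\alpha-\beta)(m-\beta)\sqrt{m-\alpha}}
   \quad\mbox{if}\quad\beta<\alpha<m,
\end{equation}
and $f_\ast=0$ otherwise.

\begin{lemma}\label{fstar_lem}
The function $f_\ast$ vanishes unless $|y|<1$ and $|w|<1$. It has the density $\rho_{1,1}$,
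and it belongs to $L^p$ for $1\le p<\frac65$.
\end{lemma}
\pf The first claim holds because $|\bar y|^2,|\bar w|^2\le\alpha$.
For $0<\sigma<m$, Lemma \ref{abel} yields
\[ \int_{\R^2}f_\ast\,d\bar w=\frac{3\sqrt m}{4\pi^4}
   \int_\sigma^m\frac{d\alpha}{\sqrt{(m-\alpha)(\alpha-\sigma)}}
   \int_0^\sigma\frac{d\beta}{(m-\beta)\sqrt{\beta(\sigma-\beta)}}. \]
The first integral equals $\pi$. The second one equals $\pi/\sqrt{m(m-\sigma)}$, by the
substitution $\beta=\sigma\sin^2\varphi$. The result is $\frac{3}{4\pi^2}(m-\sigma)^{-1/2}$,
and (\ref{vert}) shows that $\rho_{f_\ast}=\rho_{1,1}$.

Next we apply Lemma \ref{abel} to $f_\ast^p$, integrate over $\sigma\in\,]\beta,\alpha[$,
and rescale $\alpha$ and $\beta$ by $m\in\,]0,1]$. Up to a constant factor,
$\iint f_\ast^p\,d\bar y\,d\bar w$ is equal to
\[ m^{2-3p/2}\int_0^1\frac{d\beta}{\sqrt\beta\,(1-\beta)^p}
   \int_\beta^1\frac{\alpha^{(p-1)/2}\,d\alpha}{(\alpha-\beta)^{p-1}(1-\alpha)^{p/2}}
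   \le{\rm const}\int_0^1\frac{(1-\beta)^{2-5p/2}}{\sqrt\beta}\,d\beta. \]
This is finite for $p<\frac65$, and $(y_3,w_3)$ ranges over the unit disk.
\epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Pulsating spheroids: Proof of Theorem \ref{embed}}\label{embed_sect}

(a) A change of variables in $v$ shows that $\rho_{f_z}=\rho_{a,c}$. Since $f_\ast$ is even in $w$,
\[ \int_{\R^3}vf_z\,dv=\rho_{a,c}\,\Big(\frac{\dot a}{a}\,\bar x,\frac{\dot c}{c}\,x_3\Big). \]
Thus $f_z$ determines $z$. The continuity follows by approximating $f_\ast$ in $L^p$ with
continuous functions of compact support, as the ${\cal T}_z$ preserve measure.
By the invariance under $\Lambda_{\pi/2,\pi/2}$ we have
$\iint w_j^2f_\ast=\iint y_j^2f_\ast=\frac15$. Hence the kinetic energy of $f_z$ is
$\frac15(\dot a^2+a^{-2})+\frac1{10}(\dot c^2+c^{-2})$, and the total energy is $\frac35h(z)$.
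\smallskip

\noindent
(b) From (\ref{Omega}) we get $\Omega\le1/\min(a,c)$. Therefore $\dot a$, $\dot c$, $1/a$ and $1/c$
are bounded on every level set of $h$, and the solutions of (\ref{ode}) are global.
Fix one of them, and let $\Phi_t$ be the measure-preserving solution map of the linear system
\[ \dot x=v,\qquad\dot v=-(A(t)\bar x,\,C(t)x_3). \]
Along its solutions, $(y,w)={\cal T}_{z(t)}(x,v)$ satisfies, due to (\ref{ode}),
\[ \dot{\bar y}=\frac{\bar w}{a^2},\quad\dot{\bar w}=-\frac{\bar y}{a^2},\qquad
   \dot y_3=\frac{w_3}{c^2},\quad\dot w_3=-\frac{y_3}{c^2}. \]
So $(y,w)$ moves by maps $\Lambda_{\varphi(t),\psi(t)}$, and consequently
$f_{z(t)}\circ\Phi_t=f_{z(0)}$. For every test function $\chi=\chi(t,x,v)$ we obtain
\[ \iiint f_{z(t)}\big(\partial_t\chi+v\cdot\nabla_x\chi-(A\bar x,Cx_3)\cdot\nabla_v\chi\big)
   =\iint f_{z(0)}\int_\R\frac{d}{dt}\,\chi(t,\Phi_t)\,dt=0. \]
On the support of $f_{z(t)}$ the point $x$ lies in the spheroid, where
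$(A\bar x,Cx_3)=\nabla_xU_{f_{z(t)}}$. This proves (\ref{vp}). The other requirements of
Definition \ref{weak} follow from (a) and Lemma \ref{fstar_lem}.
\epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Size and shape variables}\label{shape_sect}

From now on we study (\ref{ode}). Put
\[ a=\sqrt{3/2}\;r\cos\theta,\qquad c=\sqrt3\,r\sin\theta,\qquad\theta\in\,]0,\pi/2[. \]
Then $c/a=\sqrt2\tan\theta$, and the spheres correspond to $\theta_0=\arctan(1/\sqrt2)$.
The energy (\ref{ham}) becomes
\[ h=\frac12(\dot r^2+r^2\dot\theta^2)+\frac{G(\theta)}{r^2}-\frac{W(\theta)}{r},\qquad
   G=\frac{2}{9\cos^2\theta}+\frac{1}{18\sin^2\theta},\quad W=r\Omega. \]
The following elementary facts are verified in the appendix.

\begin{lemma}\label{WG}
(a) The functions $W$ and $G$ are analytic. Moreover, $W$ is strictly decreasing on $]0,\theta_0]$
and strictly increasing on $[\theta_0,\pi/2[$. At $\theta_0$ we have
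\[ W=1,\quad G=\tfrac12,\quad W_\theta=G_\theta=0,\quad
   W_{\theta\theta}=\tfrac65,\quad G_{\theta\theta}=4. \]
(b) Let $d=\min(\theta,\frac\pi2-\theta)$. Then $-d\,\partial_dG/G\to2$ as $d\to0$.
The function $W$ extends smoothly to $\theta=0$, with $W(0)=\pi/\sqrt6$.
As $\theta\to\pi/2$, the quotient $W/\log(1/d)$ has a positive limit and $d\,\partial_dW$ stays bounded.
\smallskip

\noindent
(c) We have $W(\theta_1)=\pi/3$ for $\theta_1=\arctan(1/\sqrt8)$, and
$\int_{\theta_0}^{\pi/2}W\,d\theta\le2\log2$.
\end{lemma}

We introduce a new time by $d\tau=r^{-3/2}dt$ and denote $d/d\tau$ by a prime. In terms of
\[ q=1/r,\qquad\vt=\theta-\theta_0,\qquad u=\theta',\qquad\nu=r'/r \]
the equations of motion read
\begin{equation}\label{mcg}
   q'=-\nu q,\quad\vt'=u,\quad u'=-\frac{\nu u}{2}+W_\theta-qG_\theta,\quad
   \nu'=\frac{\nu^2}{2}+u^2+2qG-W.
\end{equation}
On the level $h=-\eps$ we have
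\begin{equation}\label{en}
   \frac{u^2+\nu^2}{2}+qG+\eps r=W,\qquad\mbox{and hence}\qquad\nu'=\frac{u^2}{2}+qG-\eps r.
\end{equation}
The set $\{\vt=u=0\}$ of spherical motions is invariant. Along any other solution,
all zeros of $\vt$ are therefore simple.

For $\eps=0$ we add the invariant boundary $q=0$ to the energy level. It contains the equilibria
\[ P_\pm:\quad q=\vt=u=0,\quad\nu=\pm\sqrt2, \]
which represent an infinitely large sphere that expands or contracts. On this level
\begin{equation}\label{mono}
   \nu'=\frac{u^2}{2}+qG=W-\frac{\nu^2}{2}\ge0.
\end{equation}
Since $\vt=0$ forces $\nu^2\le2$, it follows that
\begin{equation}\label{noreturn}
   \mbox{for $\eps=0$, once $\nu>\sqrt2$, the function $\vt$ has no further zeros.}
\end{equation}

Kurth's solution of energy zero connects $P_-$ to $P_+$. In Section \ref{zero_sect} we will
find a second connection. For small $\eps>0$ a large expanding sphere falls back,
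so that the two connections can be followed one after the other in any order.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Large and almost spherical configurations}\label{large_sect}

On the level $h=-\eps\le0$ consider the sets
\begin{eqnarray*}
   N & = & \{|\vt|\le\delta,\ |u|\le5\delta,\ 0\le q\le q_0\},\\
   N^+ & = & \{|\vt|<\delta,\ |u|<2\delta,\ 0<q<q_0,\ \nu>0\}.
\end{eqnarray*}
If $\delta,q_0>0$ are small, then Lemma \ref{WG}(a) and (\ref{en}) show that on $N$
\begin{equation}\label{inN}
   W_\theta-qG_\theta=k\vt\ \mbox{ with }\ 1\le k\le\tfrac32,\qquad
   W\le\tfrac98,\qquad|\nu|\le\tfrac32,\qquad\tfrac12u^2+qG\le\tfrac1{10}.
\end{equation}

For $\eps=0$ the set $N$ consists of two sheets, on which $\nu>1$ and $\nu<-1$, respectively.
On each of them $(q,\vt,u)$ are coordinates. The eigenvalues at $P_-$ are $\sqrt2$,
in the direction of $q$, and the two roots of $\mu^2-\mu/\sqrt2=\frac65$, with eigenvectors
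$(0,1,\mu)$. One root is negative and the other lies in $]1,2[$. By the analytic version
of the unstable manifold theorem, the local unstable manifold of $P_-$ is an analytic graph
$u=g(q,\vt)$. It contains the spherical motion, so $g(q,0)=0$. After decreasing $\delta$ and $q_0$,
\begin{equation}\label{gbd}
   1\le\partial_\vt g\le2\quad\mbox{for}\quad|\vt|\le\delta,\ 0\le q\le q_0.
\end{equation}
On the graph both $q$ and $|\vt|$ decrease in backward time. Hence, for $\delta$ and $q_0$ small,
a point of $N$ with $\nu<0$ stays in $N$ for all negative times if and only if $u=g(q,\vt)$.
The system is reversible under $(\tau,u,\nu)\mapsto(-\tau,-u,-\nu)$. Thus a point of $N$ with
$\nu>0$ stays in $N$ for all positive times if and only if $u=-g(q,\vt)$, and then it tends to $P_+$.

We now fix $\delta$. All these statements persist if $q_0$ is decreased, and $q_0$ will be
fixed in Lemma \ref{three}.

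\begin{lemma}\label{ridge}
Let $\eps\ge0$, and follow a solution that starts in $N^+$ as long as $|\vt|\le\delta$ and
$q\le q_0$. Then it stays in $N$. If $\vt u\ge0$ and $(\vt,u)\neq(0,0)$ at some time,
then $\vt u>0$ afterwards; in particular, $\vt$ has at most one zero unless $\vt\equiv0$.
If $|\vt|$ reaches $\delta$, then $\vt u>0$ at that moment.
\end{lemma}
\pf The bounds on $k$ and $\nu$ in (\ref{inN}) do not use the restriction on $u$.
On a time interval where $|u|\ge2\delta$ we get
$|u'|\le\frac32\delta+\frac34|u|\le\frac32|\vt'|$. There $\vt$ is monotone and varies by at most
$2\delta$, so $u$ varies by at most $3\delta$. This gives $|u|\le5\delta$. The second claim follows from
\[ (\sqrt r\,\vt u)'=\sqrt r\,(u^2+k\vt^2). \]
Finally, if $|\vt|=\delta$ and $u=0$, then $\vt''=k\vt$, and $|\vt|$ has a strict local minimum.
Such a point cannot be reached from $|\vt|<\delta$.
\epf

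\begin{lemma}\label{Qlem}
Let $\eps=0$. There is $b_0>0$ such that every solution starting in
\[ Q=N^+\cap\{|\vt|<\delta/2,\ \nu>\sqrt2-b_0\} \]
either lies on the graph $u=-g(q,\vt)$, or stays in $N$ until it reaches $|\vt|=\delta$,
and then $\nu>\sqrt2$.
\end{lemma}
\pf On the sheet $\nu>1$ the variable $q$ decreases. By Lemma \ref{ridge}, a solution off the graph
thus leaves $N$ through $|\vt|=\delta$. Since $|u|\le5\delta$, it spends a time of at least
$\frac1{10}$ in $\frac\delta2\le|\vt|\le\delta$. Let $20b_0>0$ be the minimum of $W-1$ on this set.
As long as $\nu\le\sqrt2$ we have $\nu'\ge20b_0$ there, by (\ref{mono}). Hence $\nu$ exceeds $\sqrt2$.
\epf

\begin{lemma}\label{outer}
Let $\eta>0$, and let $\eps>0$ be sufficiently small. Then every solution starting in $N^+$
leaves $\{|\vt|\le\delta,\ q\le q_0\}$, after a physical time of at most ${\rm const}\cdot\eps^{-3/2}$.
The exit time and the exit point are continuous functions on $N^+$. If $q=q_0$ at the exit point,
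then at this point
\begin{equation}\label{close}
   \nu<0\quad\mbox{and}\quad|u-g(q_0,\vt)|\le\eta.
\end{equation}
\end{lemma}
\pf Up to the exit the solution is in $N$, where $r\le9/(8\eps)$. If $|\nu|\le1$, then
(\ref{en}) and (\ref{inN}) yield $\eps r\ge\frac25$ and $\nu'\le-\frac3{10}$.
So there are at most three successive stages: $\nu\ge1$, then $|\nu|\le1$, then $\nu\le-1$.
In the first and the last stage $r$ is monotone and $dt\le\sqrt r\,|dr|$. The second stage has
$\tau$-length at most $\frac{20}{3}$. This proves the bound on the time.
It also shows that $q=q_0$ can be reached only with $\nu<0$. Together with Lemma \ref{ridge},
we see that the first contact with the boundary is a transversal exit. The continuity follows.

Suppose that the exit has $q=q_0$. Then $\nu=0$ at an earlier time, and there $\eps r\ge\frac9{10}$.
As $|r'/r|\le\frac32$, the solution has spent a $\tau$-time of at least
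$\frac23\log\frac{9q_0}{10\eps}$ in $N$. The system (\ref{mcg}) does not contain $\eps$.
Hence every limit of such exit points as $\eps\to0$ is a point of energy zero with $\nu<0$,
whose whole backward orbit lies in $N$. Such a point satisfies $u=g(q_0,\vt)$,
and (\ref{close}) follows by compactness.
\epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Two connecting orbits of energy zero}\label{zero_sect}

Throughout this section $\eps=0$. For $s\in[-\delta,\delta]$ let $\gamma_s$ be the solution
that has $q=q_0$, $\vt=s$, $u=g(q_0,s)$ and $\nu<0$ at $\tau=0$. It comes from $P_-$.
For $s\neq0$ let $n(s)$ be the number of zeros of $\vt$ along $\gamma_s$ for $\tau\ge0$.
We are going to show that $n$ is not constant on $[-\delta,0[$, and that it can change only
at a connection to $P_+$. Let
\[ Z=\{s\in[-\delta,\delta]:\ \nu\le\sqrt2\mbox{ along all of }\gamma_s\}. \]

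\begin{lemma}\label{dich}
The set $Z$ is closed, and $\gamma_s(\tau)\to P_+$ as $\tau\to\infty$ for $s\in Z$.
Outside of $Z$, the function $n$ is finite and locally constant.
\end{lemma}
\pf The complement of $Z$ is open by continuous dependence. The last claim follows from
(\ref{noreturn}), since the zeros are simple. Let $s\in Z$. Then $r$ grows at most exponentially
in $\tau$, so $t$ stays finite for finite $\tau$, and $\gamma_s$ exists for all $\tau\ge0$.
By (\ref{mono}) we have $\nu(0)>-\sqrt2$ and $\nu'\ge1-\nu^2/2$. Thus $\nu\to\sqrt2$ and $q\to0$.
Moreover, (\ref{mono}) shows that $u^2$ and $W-1$ are integrable on $[0,\infty[$.
In particular $\vt$ is uniformly continuous, and therefore $\vt\to0$.
Now (\ref{en}) gives $u\to0$.
\epf

\begin{lemma}\label{two}
We have $0\in Z$. If $s\neq0$ is small, then $s\notin Z$ and $n(s)=2$.
\end{lemma}
\pf Up to a shift of $\tau$, the spherical solution $\gamma_0$ is
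$\nu=\sqrt2\tanh(\tau/\sqrt2)$, $r=\frac12\cosh^2(\tau/\sqrt2)$.
By Lemma \ref{WG}(a), the variation $\psi=\partial_s\vt|_{s=0}$ solves
\[ (\sqrt r\,\psi')'=\sqrt r\,\Big(\frac65-\frac4r\Big)\psi. \]
For $\tau\le0$ we have $\psi'=\partial_\vt g(q,0)\,\psi$. So $\psi$ is positive there,
and it tends to $0$ as $\tau\to-\infty$, by (\ref{gbd}).
Introduce $\xi\in\,]-\frac\pi2,\frac\pi2[$ by $d\xi=d\tau/(2\sqrt r)$, so that $r=1/(2\cos^2\xi)$. Then
\[ L\psi=16\,\psi,\qquad L=-\frac{d^2}{d\xi^2}+\frac{\lambda(\lambda-1)}{\cos^2\xi}, \]
where $\lambda\in\,]2,3[$ is the positive root of $\lambda(\lambda-1)=\frac{12}{5}$.
At each endpoint a non-trivial solution behaves like a multiple of $\cos^\lambda\xi$
or of $\cos^{1-\lambda}\xi$. At the left endpoint $\psi$ is of the first kind. The functions
\[ \psi_1=\cos^\lambda\xi\,\sin\xi,\qquad
   \psi_2=\cos^\lambda\xi\,\big(2(\lambda+1)\sin^2\xi-1\big) \]
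satisfy $L\psi_j=(\lambda+j)^2\psi_j$ and have $j$ zeros, and
\[ (\lambda+1)^2<16<(\lambda+2)^2. \]
Sturm's comparison argument applies up to the endpoints. Indeed, there the Wronskian of $\psi$ and
$\psi_j$ tends to zero if $\psi$ is of the first kind. If $\psi$ is of the second kind,
the limit has the same sign as at an ordinary zero of $\psi_j$.
Comparison with $\psi_1$ shows that $\psi$ has at least two zeros.
If $\psi$ had three zeros, or if it had two zeros and were of the first kind at $\pi/2$,
then $\psi_2$ would have three zeros. Hence $\psi$ has exactly two zeros,
and $\psi\to+\infty$ as $\tau\to\infty$.

Choose $T$ beyond both zeros such that $\gamma_0(T)\in Q$ and $\psi'(T)>0$.
For small $s\neq0$ the function $\vt/s$ is close to $\psi$ in $C^1([0,T])$.
So $\vt$ has exactly two zeros in $[0,T]$, and $\gamma_s(T)\in Q$ with $\vt u>0$.
This point is not on the graph $u=-g$, by (\ref{gbd}). Lemmas \ref{ridge} and \ref{Qlem}
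and (\ref{noreturn}) show that $s\notin Z$ and that there are no more zeros.
\epf

Next we consider $s=-\delta$ and let $q_0\to0$. The term $qG$ then acts as a hard wall at
$\theta=0$ and at $\theta=\pi/2$. Put $Y=\nu/\sqrt2$ and
\[ K=W-Y^2=\frac{u^2}{2}+qG. \]
By (\ref{mono}) we have $Y'=K/\sqrt2$, and where $u\neq0$,
\begin{equation}\label{dY}
   \frac{dY}{|d\theta|}=\frac12\sqrt{W-Y^2}\,\Big(1-\frac{qG}{K}\Big)^{-1/2}.
\end{equation}
Let $\Theta(\ell)$, $\ell\ge0$, be the motion of unit speed in $[0,\pi/2]$ that starts at
$\theta_0$ towards $0$ and is reflected at the endpoints. Its first three returns to $\theta_0$ occur at
\[ \ell_1=2\theta_0,\qquad\ell_2=\pi,\qquad\ell_3=\pi+2\theta_0. \]
The limit of (\ref{dY}) is
\begin{equation}\label{cold}
   \frac{dY}{d\ell}=\frac12\sqrt{W(\Theta(\ell))-Y^2}.
\end{equation}

\begin{lemma}\label{coldlem}
Let $Y$ be an absolutely continuous solution of (\ref{cold}) on $[0,\ell_\ast]$, where
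$\ell_\ast\le\ell_3$, such that $Y(0)=-1$ and $|Y|\le1$. Then $Y<1$ on $[0,\ell_\ast]$.
\end{lemma}
\pf On $[0,\ell_1]$ let $B(\ell)=1.05$ where $\Theta\ge\theta_1$, and $B(\ell)=1.283$ elsewhere.
Then $W(\Theta)\le B$ by Lemma \ref{WG}. Let $\bar Y$ solve
\begin{equation}\label{super}
   \frac{d\bar Y}{d\ell}=\frac12\sqrt{B-\bar Y^2}
\end{equation}
with $\bar Y(0)=-1$. The right-hand side is Lipschitz for $|\bar Y|\le1$, so that $Y\le\bar Y$.
There are three intervals on which $B$ is constant. Their lengths are $\theta_0-\theta_1$,
$2\theta_1$ and $\theta_0-\theta_1$, where $\theta_0=0.6154\ldots$ and $\theta_1=0.3398\ldots$
On each of them $\bar Y=-\sqrt B\cos\chi$, and $\chi$ increases by half the length.
Rounding in the unfavorable direction, we obtain successively:
\[ \begin{array}{c|c|c|c|c}
   B & \mbox{half length}\le & \mbox{initial }\chi\le & \mbox{final }\chi\le & \mbox{final }\bar Y\le\\ \hline
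   1.05 & 0.138 & 0.220 & 0.358 & -0.959\\
   1.283 & 0.340 & 0.562 & 0.902 & -0.702\\
   1.05 & 0.138 & 0.817 & 0.955 & -0.591
   \end{array} \]
Thus $Y<-0.59$ up to $\ell_1$. By Lemma \ref{WG}(c), the increase of $Y$ on $[\ell_1,\ell_2]$ is at most
\[ \int_{\theta_0}^{\pi/2}\sqrt W\,d\theta
   \le\Big(\Big(\frac\pi2-\theta_0\Big)\,2\log2\Big)^{1/2}<1.16. \]
So $Y<0.57$ up to $\ell_2$. On $[\ell_2,\ell_3]$ the function $\Theta$ repeats its values from
$[0,\ell_1]$. Since $B$ is symmetric, $\tilde Y(\ell)=-\bar Y(\ell_3-\ell)$ solves (\ref{super})
there, with $B$ shifted by $\ell_2$. It satisfies $\tilde Y(\ell_2)>0.59$ and $\tilde Y\le1$.
Hence $Y<\tilde Y\le1$ on the remaining interval.
\epf

\begin{lemma}\label{three}
If $q_0$ is sufficiently small, then $n(-\delta)\ge3$.
\end{lemma}
\pf The solution through $q=0$, $\vt=-\delta$, $u=g(0,-\delta)$ comes from $P_-$ with $u<0$.
By (\ref{dY}) its backward part yields a strictly increasing solution $Y_0$ of (\ref{cold})
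on $[0,\delta]$ with $Y_0(0)=-1$. The right-hand side of (\ref{cold}) is integrable in $\ell$.
It is Lipschitz in $Y$ on compact subsets of $]-1,1[$, uniformly in $\ell$.
By Lemma \ref{coldlem}, $Y_0$ therefore extends to $[0,\ell_3]$, and we can fix $Y_\ast<1$
such that $|Y_0|<Y_\ast$ on $[\delta,\ell_3]$.

Now consider $Y$ along $\gamma_{-\delta}$. Its initial value tends to $Y_0(\delta)$ as $q_0\to0$.
While $|Y|\le Y_\ast$ we have $K\ge1-Y_\ast^2$. So $Y$ reaches $Y_\ast$ at a time $\tau_\ast$
that is bounded independently of $q_0$, and $q\le{\rm const}\cdot q_0$ on $[0,\tau_\ast]$.
We will show that $\vt$ has three zeros before $\tau_\ast$.

First we treat the layers $d\le b$ at the two endpoints, with $d$ as in Lemma \ref{WG}(b).
For small $b$ this lemma implies that, in the layers and for $\tau\le\tau_\ast$,
\[ K\ge W-1\ge\frac14,\qquad|d\,\partial_dW|\le\frac K4,\qquad-d\,\partial_dG\ge G,\qquad
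   \frac{d|\nu u|}{2}\le d\sqrt K\le\frac K4. \]
Using (\ref{mcg}), we get
\[ (dd')'=u^2-\frac{\nu dd'}{2}+d\,\partial_dW-qd\,\partial_dG
   \ge u^2+qG-\frac K2\ge\frac K2=\frac{Y'}{\sqrt2}. \]
Since $|dd'|\le d\sqrt{2W}$, the increase of $Y$ during one visit to a layer is
$O(b\sqrt{\log(1/b)})$, uniformly in $q_0$. By (\ref{cold}), the same bound holds
for the increase of $Y_0$ while $\Theta$ is in a layer.

Outside of the layers $qG/K\to0$ uniformly on $[0,\tau_\ast]$, as $q_0\to0$ for fixed $b$.
In particular $u\neq0$ there. Consider the time interval that ends at $\tau_\ast$ or at the
third zero of $\vt$, whichever comes first. On this interval $\theta$ visits the layers at most
three times, and in between it runs through the same monotone arcs as $\Theta$.
By (\ref{dY}) and Gronwall's inequality, $Y$ differs from the corresponding value of $Y_0$ by
\[ O\big(b\sqrt{\log(1/b)}\big)+o(1),\quad q_0\to0. \]
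We choose $b$, and then $q_0$, so that this is less than $Y_\ast-Y_0(\ell_3)$.
Then $Y<Y_\ast$ on the whole interval. Hence the interval ends at the third zero.
\epf

From now on $q_0$ is fixed according to Lemma \ref{three}.

\begin{proposition}\label{conn}
There are $T>0$ and disjoint compact intervals $I_0\subset\,]-\delta,\delta[$ and
$I_1\subset\,]-\delta,0[$, with $0\in I_0$, such that the following holds for $i=0,1$.
For all $s\in I_i$ we have $\gamma_s(T)\in N^+$. After time $T$, the solution belonging to one
endpoint of $I_i$ leaves $N$ through $\vt=\delta$, and the one belonging to the other endpoint
leaves $N$ through $\vt=-\delta$.
\end{proposition}
\pf Let $s_\ast\in Z$. By Lemma \ref{dich} we have $\gamma_{s_\ast}(T)\in Q$ for all large $T$.
Fix such a $T$. According to Lemma \ref{Qlem}, near $s_\ast$ the set $Z$ is the zero set of the
analytic function
\[ s\mapsto\big(u+g(q,\vt)\big)(\gamma_s(T)). \]
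So the set of accumulation points of $Z$ is open and closed in $[-\delta,\delta]$.
It does not contain $0$, by Lemma \ref{two}. Hence $Z$ is finite.

Suppose that $s_\ast\neq0$. On the graph $u=-g$ the function $\vt$ does not vanish,
so all $n(s_\ast)$ zeros lie in $]0,T[$. For $s$ near $s_\ast$ there are equally many zeros
in $[0,T]$. There is at most one more afterwards, by Lemmas \ref{ridge} and \ref{Qlem}
and (\ref{noreturn}). Thus $n(s)\in\{n(s_\ast),n(s_\ast)+1\}$ near $s_\ast$.

We know that $n=2$ for small $s<0$ and that $n\ge3$ near $-\delta$. Therefore there is
$s_1\in Z\,\cap\,]-\delta,0[$ at which the two one-sided limits of $n$ differ by exactly one.
For $s\notin Z$ the final sign of $\vt$ is $(-1)^{n(s)}{\rm sgn}(s)$. It changes at $s_1$,
and by Lemma \ref{two} it also changes at $s_0=0$. Choose $T$ such that $\gamma_{s_i}(T)\in Q$
for $i=0,1$, and take for $I_i$ a small interval centered at $s_i$. By Lemma \ref{Qlem} and
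(\ref{noreturn}), the solutions belonging to its endpoints leave $N$ on the side given by
their final sign.
\epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Symbolic dynamics: Proof of Theorem \ref{main}}\label{symb_sect}

We use the stretching of paths that is familiar from topological horseshoes \cite{KY}.
Let $R=1/q_0$ and $J_i=\{\sqrt2\tan(\theta_0+s): s\in I_i\}$. On the level $h=-\eps$ consider
\[ \Sigma=\{q=q_0,\ \nu<0,\ |\vt|\le\delta,\ |u-g(q_0,\vt)|\le\eta\},\qquad
   \Sigma_i=\Sigma\cap\{\vt\in I_i\}. \]
For small $\eta$ and $\eps$ the set $\Sigma$ is a compact rectangle with coordinates $(\vt,u)$,
since $\nu$ is determined by (\ref{en}). The exits in Proposition \ref{conn} are transversal.
By continuous dependence we can thus fix $\eta\in\,]0,\delta]$ such that, for all small $\eps>0$:
\begin{itemize}
\item[(i)] every solution starting in $\Sigma_i$ has $\nu'>0$ on $[0,T]$, and it lies in $N^+$ at $\tau=T$;
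\item[(ii)] after time $T$, the solutions from one of the two sides $\vt\in\partial I_i$ of
$\Sigma_i$ leave $N$ through $\vt=\delta$, and those from the other side leave through $\vt=-\delta$.
\end{itemize}
We choose $\eps_0$ so that, in addition, Lemma \ref{outer} applies with this $\eta$.

For $z\in\Sigma_0\cup\Sigma_1$ let $\Pi(z)$ be the point at which the solution leaves $N$
after time $T$. This map is continuous. Hence
\[ D_i=\{z\in\Sigma_i:\ q=q_0\mbox{ at }\Pi(z)\} \]
is compact, and $\Pi(D_i)\subset\Sigma$ by (\ref{close}). For $z\in D_i$ it follows from (i)
that $\Pi(z)$ is the next point of the orbit at which $r$ decreases through $R$.
In particular, $\Pi$ is one-to-one on $D_0\cup D_1$.

Call a path in $\Sigma$ a crossing if it joins the two sides $\vt=\pm\delta$. We claim that,
for $i=0$ and for $i=1$, every crossing has a subpath in $D_i$ whose image under $\Pi$ is a crossing.
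To see this, first take a subpath in $\Sigma_i$ that joins the two sides of $\Sigma_i$.
By (ii), along this subpath $\vt\circ\Pi$ passes from one of the values $\pm\delta$ to the other.
So there is a smaller subpath with the same property, in whose interior $|\vt\circ\Pi|<\delta$.
At its interior points the exit must have $q=q_0$, and by continuity the same holds at its endpoints.
This proves the claim.

By induction, for every finite word $i_0,\ldots,i_j$ there is a point $z$ such that
$\Pi^l(z)\in D_{i_l}$ for $0\le l\le j$. Let $\Delta$ be the compact set of all points that have
a two-sided $\Pi$-orbit in $D_0\cup D_1$. By a diagonal argument, the itinerary map
\[ \Delta\to\{0,1\}^{\Z} \]
is onto. It is continuous, because $D_0$ and $D_1$ are disjoint, and it intertwines $\Pi$ with the shift.
The physical return time is continuous and positive on $\Delta$. By Lemma \ref{outer} it is
at most $C_0\eps^{-3/2}$, with $C_0$ independent of $\eps$. In view of Theorem \ref{embed}(b),
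this proves part (a).

Concerning (b), we have already seen that $\dot a$, $\dot c$, $1/a$ and $1/c$ are bounded on
$\{h=-\eps\}$. On this set $\Omega\ge\eps$, so (\ref{Omega}) shows that $a$ and $c$ are bounded too.
Thus the level set is compact. By Theorem \ref{embed}, the map $z\mapsto f_z$ is a homeomorphism from it
onto ${\cal X}_\eps$ that conjugates the two flows. The map $\Pi|_\Delta$ has the full shift as a factor,
so its topological entropy is at least $\log2$. The variational principle and Abramov's formula
for suspensions \cite{Ab} now show that the flow has entropy at least $C_0^{-1}\eps^{3/2}\log2$.
\epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Periodic and aperiodic solutions: Proof of Corollary \ref{conseq}}\label{cor_sect}

If $f$ is a weak solution and $\lambda,\mu>0$, then so is
$\lambda^{-2}\mu^{-1}f(\mu t/\lambda,x/\lambda,v/\mu)$. The mass is multiplied by $\lambda\mu^2$
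and the energy by $\lambda\mu^4$. Hence it is enough to consider ${\cal X}_\eps$ for one small $\eps$,
and (a) is contained in Theorem \ref{main}.
\smallskip

\noindent
(b) At an equilibrium of (\ref{ode}) we have $r=2G/W$, $h=-W^2/(4G)$ and $G_\theta/G=2W_\theta/W$.
By Lemma \ref{WG}(b) the last relation keeps $\theta$ away from the endpoints, so these values
of $h$ are bounded away from zero. For small $\eps$, the level $\{h=-\eps\}$ is therefore a closed
three-dimensional manifold carrying a $C^\infty$ flow without equilibria. Lima and Sarig \cite{LS}
proved that such a flow, if it has topological entropy $H>0$, has at least
${\rm const}\cdot e^{HT}/T$ closed orbits of period at most $T$, for all large $T$.
\smallskip

\noindent
(c) For $i=0,1$ let $X_i$ be the union of the orbits through the points of $\Delta$ with
constant itinerary $i$. These sets are compact, invariant and disjoint. Take a solution $z(t)$
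whose forward itinerary contains arbitrarily long blocks of zeros and arbitrarily long blocks of ones.
For $i=0,1$, suitable translates $z(\cdot+t_j)$ with $t_j\to\infty$ converge locally uniformly
to a solution $z_i$ in $X_i$. Suppose that the density of $z(t)$ is asymptotic to an almost periodic
function $\tilde\rho$. Then the densities of $z_0$ and $z_1$ belong to the hull of $\tilde\rho$,
which is minimal under translations. So the density of $z_1$ is a limit of translates of the density
of $z_0$. Since $X_0$ is compact and the density determines $(a,c)$, it follows that $z_1$ lies in $X_0$.
This is a contradiction.
\epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Appendix}

{\bf Proof of Lemma \ref{WG}\,:} The statements on $G$ follow by differentiation,
using $\sin^2\theta_0=\frac13$. Write $e=c/a=\sqrt2\tan\theta$. Evaluating (\ref{Omega}) gives
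\begin{equation}\label{Wexpl}
   W=\sqrt{\frac{2+e^2}{3}}\;\frac{\arccos e}{\sqrt{1-e^2}}\quad(e<1),\qquad
   W=\sqrt{\frac{2+e^2}{3}}\;\frac{{\rm arcosh}\,e}{\sqrt{e^2-1}}\quad(e>1).
\end{equation}
The same expressions result from $\Omega=\int_0^1(a^2(1-\xi^2)+c^2\xi^2)^{-1/2}\,d\xi$. Hence
\[ W=\int_0^1\frac{d\xi}{\sqrt{1+\zeta P(\xi)}},\qquad
   \zeta=3\sin^2\theta-1\in\,]-1,2[,\qquad P(\xi)=\frac{3\xi^2-1}{2}. \]
So $W$ is an analytic and strictly convex function of $\zeta$. From $\int_0^1P\,d\xi=0$ and
$\int_0^1P^2\,d\xi=\frac15$ we find $W=1$, $W_\zeta=0$ and $W_{\zeta\zeta}=\frac3{20}$ at $\zeta=0$.
Since $d\zeta/d\theta=2\sqrt2$ at $\theta_0$, this proves (a).

Part (b) can be read off from (\ref{Wexpl}), and so can the value $W=\pi/3$ at $e=\frac12$,
which corresponds to $\theta_1$. Lastly, $d\theta=\sqrt2\,de/(2+e^2)$ and
$2+e^2\ge\frac23(1+e)^2$. With $e=\cosh\chi$ we obtain
\[ \int_{\theta_0}^{\pi/2}W\,d\theta
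   =\sqrt{\frac23}\int_0^\infty\frac{\chi\,d\chi}{\sqrt{2+\cosh^2\chi}}
   \le\int_0^\infty\frac{\chi\,d\chi}{1+\cosh\chi}=2\log2, \]
which completes the proof of (c).
\epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
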